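# A short elementary proof of the Balogh–McDowell–Molla–Mycroft triangle-tiling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, McDowell, Molla and Mycroft proved that an $n$-vertex graph with minimum degree at least $n/3+o(n)$ and independence number $o(n)$ has a triangle-tiling that misses at most four vertices. They also proved that it has a perfect one if $3\mid n$ and there is no divisibility barrier. We give a short, self-contained proof of both statements, using only double counting, greedy choices and one first-moment argument. The constants are explicit and polynomial.

## 1. Introduction

A *tiling* of a graph is a collection of vertex-disjoint triangles. It is *perfect* if it covers every vertex. Given a partition $(A,B)$ of the vertex set, an *$A$-triangle* is a triangle with two vertices in $A$ and one in $B$, and a *$B$-triangle* is defined symmetrically. The ordered partition $(A,B)$ is a *divisibility barrier* if $|A|\equiv1$ and $|B|\equiv 2\pmod 3$, there is no $B$-triangle, and there are no two disjoint $A$-triangles.

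We prove the main theorem of Balogh, McDowell, Molla and Mycroft [1, Theorem 1.2].

**Theorem.** *For every $\omega>0$ there exist $n_0,\gamma>0$ such that the following holds. If $G$ is a graph on $n\ge n_0$ vertices with $\delta(G)\ge n/3+\omega n$ and $\alpha(G)\le\gamma n$, then*

*(a) $G$ has a tiling covering all but at most four vertices;*

*(b) if $3\mid n$ and $G$ has no divisibility barrier, then $G$ has a perfect tiling.*

Our proof gives $\gamma=\omega^2/100$ and $n_0=10^{13}\omega^{-6}$.

### Previous proofs

Balogh, Molla and Sharifzadeh [2] proved that minimum degree $n/2+\omega n$ forces a perfect tiling when $3\mid n$ and $\alpha(G)=o(n)$. The proof of the Theorem in [1] uses Szemerédi's regularity lemma, the blow-up lemma, weighted fractional matchings obtained from Farkas' lemma, and Win's theorem on spanning trees of bounded degree. Its last step also invokes [2].

Nenadov and Pehova [10] gave a short proof of a generalisation of the result of [2], using Montgomery's robust bipartite templates [8] and the regularity lemma. Their theorem requires minimum degree above $n/2$.

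Han, Morris, Wang and Yang [3] extended part (a) to all cliques, and so gave a second proof of (a). They combine lattice-based absorption, Montgomery's templates and a separate almost-perfect tiling result. I know of no other proof of (a) or (b).

### What is new

The contribution is a proof of both parts that uses none of these tools and quotes no tiling or matching theorem. It has three short lemmas.

1. One double count, applied twice, shows that a maximum tiling misses only $O(1/\omega)$ vertices (Lemma 1). This is the main new step. The absorption proofs above have to absorb a small linear number of vertices, which is why they need templates.
2. A bounded number of vertices can be absorbed one at a time, each by its own pair of chains. This works whenever any two vertices can be robustly "linked" (Lemma 2).
3. If some two vertices cannot be linked, an explicit 11-vertex configuration shows that $G$ splits into two nearly disconnected parts (Lemma 3). Lemma 2 then applies to each part.

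Several of the ideas have precedents. Swapping a vertex into a tile is a standard move in proofs of the Hajnal–Szemerédi theorem, such as [5]. Links go back to Lo and Markström [7], and we use the robust form from [3]. Chains with removable vertices were used by Krivelevich [6] and Nenadov [9]. The configuration in Lemma 3 is a concrete instance of a transferral in the sense of Keevash and Mycroft [4]. The divisibility adjustment in Section 6 follows the last step of [1].

## 2. Conventions

We may assume $\omega<2/3$, as otherwise no graph satisfies the hypotheses. Fix $G$ as in the Theorem, with $\gamma=\omega^2/100$, and put
$$\alpha=\alpha(G),\qquad t=\omega n/10,\qquad K=\lceil 3n/t\rceil=\lceil 30/\omega\rceil .$$
Then
$$\delta(G)\ge n/3+10t,\qquad \alpha\le t^2/n<t<n/15. \tag{1}$$
We need $n$ to be large enough that
$$t^2/n\ge4,\qquad 48Kn^{2/3}\le t,\qquad Kn\,e^{-n^{1/3}/6}<\tfrac12 . \tag{2}$$
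These inequalities hold for $n\ge10^{13}\omega^{-6}$, since then $n^{1/3}\ge 2\cdot10^4\omega^{-2}$, while $K\le31/\omega$. Note that (1) and (2) give $t\ge60$.

A vertex set is *tileable* if it induces a graph with a perfect tiling. The independence number is used only through the fact that any set of more than $\alpha$ vertices contains an edge. Below, $H$ is always a nonempty induced subgraph of $G$, and $n$ is always the order of $G$.

## 3. A maximum tiling misses a bounded number of vertices

**Lemma 1.** *If $\delta(H)\ge n/3+4t$, then $H$ has a tiling that misses at most $K$ vertices.*

*Proof.* Let $\mathcal T$ be a maximum tiling of $H$, and let $U$ be the set of uncovered vertices. Suppose that $|U|>K$. Say that a vertex $x$ of $H$ *can replace* a covered vertex $v$ if $x$ is adjacent to the other two vertices of the triangle of $\mathcal T$ containing $v$. We allow $x=v$.

If $x$ has $j$ neighbours in a triangle of $\mathcal T$, then it can replace at least $j-1$ vertices of that triangle. Sum over the at most $n/3$ triangles of $\mathcal T$. Since $\delta(H)-\alpha-n/3\ge 3t$, we obtain:

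> $(*)$ A vertex with at most $\alpha$ neighbours in $U$ can replace at least $3t$ vertices.

*First count.* As $U$ contains no triangle, $(*)$ applies to every vertex of $U$. Let $S$ be the set of covered vertices that can be replaced by at least four vertices of $U$. Count the pairs $(x,v)$ in which $x\in U$ can replace $v$. This gives
$$3t|U|\le |S||U|+3n\le |S||U|+t|U|,$$
so $|S|\ge2t$.

*Second count.* Statement $(*)$ also applies to every $v\in S$. Otherwise $v$ would have two adjacent neighbours $y,z\in U$. We could then replace $v$ by a vertex of $U\setminus\{y,z\}$ and add the triangle $vyz$, enlarging $\mathcal T$.

By averaging, some covered vertex $a$ can therefore be replaced by at least
$$3t|S|/n\ge 6t^2/n\ge3\alpha+12$$
vertices of $S$. Let $abc$ be its triangle in $\mathcal T$. These vertices of $S$ are adjacent to both $b$ and $c$. We can select $\alpha+3$ of them lying in distinct triangles of $\mathcal T$ other than $abc$. The selected vertices contain two disjoint edges, say $v_1v_2$ and $v_3v_4$.

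By the definition of $S$, we can replace $v_1,v_2,v_3,v_4$ in their four triangles by four distinct vertices of $U$. Now exchange $abc$ for the two triangles $bv_1v_2$ and $cv_3v_4$. The resulting tiling is larger than $\mathcal T$, a contradiction. ∎

## 4. Absorbing a bounded number of vertices

A *link* between distinct vertices $u$ and $v$ is a set $L$ of at most $11$ vertices, containing neither $u$ nor $v$, such that both $L\cup\{u\}$ and $L\cup\{v\}$ are tileable. For example, an edge in $N(u)\cap N(v)$ is a link.

Call $H$ *linked* if, for all distinct $u,v\in V(H)$ and every set $F$ of at most $t$ vertices, some link between $u$ and $v$ lies in $V(H)\setminus F$.

**Lemma 2.** *If $H$ is linked and $\delta(H)\ge n/3+5t$, then $H$ has a tiling that misses at most two vertices.*

*Proof.* We first find disjoint sets $R_1,\dots,R_{2K}\subseteq V(H)$, of total size at most $t/12$, with the following property:

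> $(**)$ For every $x\in V(H)$ and every $1\le i\le K$, there is a triangle $xyz$ with $y\in R_i$ and $z\in R_{K+i}$.

Independently put each vertex of $H$ into at most one of these sets, choosing each set with probability $p=n^{-1/3}$. This is possible because $2Kp\le1$ by (2). A maximal matching inside $N_H(x)$ misses at most $\alpha$ vertices of $N_H(x)$, so it has at least $n/6$ edges. Hence $(**)$ fails for a given pair $(x,i)$ with probability at most
$$(1-p^2)^{n/6}\le e^{-n^{1/3}/6}.$$
By (2) and the union bound, $(**)$ holds with probability greater than $1/2$. By Markov's inequality, the total size is at most $4Kn^{2/3}\le t/12$ with probability at least $1/2$. So the required sets exist.

Next we extend each $R_i$ to a *chain* $P_i$. Write $R_i=\{r_1,\dots,r_s\}$, choose a link $L_j\subseteq V(H)$ between $r_j$ and $r_{j+1}$ for each $j<s$, and put
$$P_i=R_i\cup L_1\cup\dots\cup L_{s-1}.$$
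The whole construction uses at most $12\sum_i|R_i|\le t$ vertices. Since $H$ is linked, we can therefore choose all the links greedily to be disjoint from one another and from $R_1\cup\dots\cup R_{2K}$.

Deleting any one vertex $r_m\in R_i$ from $P_i$ leaves a tileable set: tile $L_j\cup\{r_j\}$ for $j<m$, and $L_j\cup\{r_{j+1}\}$ for $j\ge m$.

The graph $H'=H-\bigcup_iP_i$ has minimum degree at least $n/3+4t$, and in particular has more than $K$ vertices. By Lemma 1 it has a tiling that misses at most $K$ vertices. By discarding triangles if necessary, we may assume that the tiling misses $K$, $K+1$ or $K+2$ vertices of $H'$. Let $x_1,\dots,x_K$ be $K$ of them.

For each $i\le K$, use $(**)$ to choose a triangle $x_iy_iz_i$ with $y_i\in R_i$ and $z_i\in R_{K+i}$. Add this triangle to the tiling, together with perfect tilings of $P_i\setminus\{y_i\}$ and $P_{K+i}\setminus\{z_i\}$. At most two vertices of $H$ remain uncovered. ∎

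## 5. Graphs that are not linked

Call two distinct vertices *close* if they have at least $10t$ common neighbours in $G$. The neighbourhoods of any three vertices have total size at least $n+30t$. So by inclusion–exclusion, *among any three vertices, some two are close*.

**Lemma 3.** *If $G$ is not linked, then $V(G)$ has a partition into sets $A,B,F$, some possibly empty, such that $|F|\le t+2$ and*

*(i) any two vertices of $A$ are close, and so are any two vertices of $B$;*

*(ii) each vertex of $A$ has at most $\alpha$ neighbours in $B$, and vice versa.*

*Proof.* There are distinct vertices $u,v$ and a set of at most $t$ vertices that meets every link between them. Add $u$ and $v$ to this set, and call the result $F$.

For a close pair $x,y$, let $e_{xy}$ denote an edge in $N(x)\cap N(y)$. Each configuration below uses at most three such edges. We choose them disjoint from each other, from $F$, and from the at most five other vertices of the configuration. This is possible because $10t-|F|-9>\alpha$.

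The vertices $u$ and $v$ are not close, as otherwise $e_{uv}$ would be a link avoiding $F$. No vertex $x\notin F$ is close to both of them, as otherwise $\{x\}\cup e_{ux}\cup e_{xv}$ would be a link avoiding $F$. So every vertex outside $F$ is close to exactly one of $u$ and $v$. Let $A$ consist of those close to $u$, and $B$ of those close to $v$.

If $a,a'\in A$ are distinct, then neither is close to $v$, so they are close to each other. The same argument applies to $B$. This proves (i).

For (ii), it suffices to show that $G-F$ has no triangle $wab$ with $a\in A$ and $b\in B$. Suppose that it has one. The vertex $w$ has more than $2\alpha$ neighbours in $(A\cup B)\setminus\{a,b\}$. By the symmetry between $(u,A,a)$ and $(v,B,b)$, we may assume that more than $\alpha$ of them lie in $A$. So there is a triangle $wyz$ with $y,z\in A\setminus\{a\}$.

The pairs $uy$, $za$ and $bv$ are close. Consider the 11-vertex set
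$$L=\{w,a,b,y,z\}\cup e_{uy}\cup e_{za}\cup e_{bv}.$$
Writing $x+e$ for the triangle formed by a vertex $x$ and an edge $e$, we have the perfect tilings
$$
\begin{aligned}
L\cup\{u\}:&\qquad wyz,\quad u+e_{uy},\quad a+e_{za},\quad b+e_{bv};\\
L\cup\{v\}:&\qquad wab,\quad y+e_{uy},\quad z+e_{za},\quad v+e_{bv}.
\end{aligned}
$$
Thus $L$ is a link between $u$ and $v$ that avoids $F$, a contradiction. ∎

## 6. Proof of the Theorem

If $G$ is linked, then Lemma 2 gives a tiling that misses at most two vertices. This tiling is perfect when $3\mid n$, so both (a) and (b) hold.

Otherwise, take $A,B,F$ from Lemma 3. By (1) we have $\delta(G)>15t$, so each vertex of $F$ has at least $5t$ neighbours in $A$ or at least $5t$ neighbours in $B$. Assign it to such a side. This gives a partition $(A^*,B^*)$ of $V(G)$ with $A\subseteq A^*$ and $B\subseteq B^*$.

**Fixing divisibility.** We choose a set $Z$ of at most six vertices such that $|A^*\setminus Z|$ and $|B^*\setminus Z|$ are both divisible by $3$.

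- For (a), take at most two vertices from each side. Then $|Z|\le4$.
- For (b), take $Z=\emptyset$ if $3$ divides $|A^*|$. Otherwise we may assume by symmetry that $|A^*|\equiv1$ and $|B^*|\equiv2\pmod3$. Since $(A^*,B^*)$ is not a divisibility barrier, we can take $Z$ to be the vertex set of one $B^*$-triangle or of two disjoint $A^*$-triangles. In every case $Z$ is tileable.

For both parts, it remains to show that $V(G)\setminus Z$ is tileable.

**Covering $F$.** Greedily cover the vertices of $F\setminus Z$ by disjoint triangles avoiding $Z$. Use an edge inside $A$ for a vertex assigned to $A$, and an edge inside $B$ for a vertex assigned to $B$. Together with $Z$, these triangles occupy at most $3|F|+6\le4t$ vertices. So at each step the vertex to be covered has at least $t>\alpha$ unused neighbours on its side, and the required edge exists.

Let $X$ be the union of $Z$ and these triangles, so that $F\subseteq X$ and $|X|\le4t$. The remaining sets $A'=A\setminus X$ and $B'=B\setminus X$ both have size divisible by $3$.

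**Tiling the two sides.** Suppose that $A'\neq\emptyset$. By Lemma 3(ii), each vertex of $A'$ has at most $\alpha+|X|\le5t$ neighbours outside $A'$. Hence $\delta(G[A'])\ge n/3+5t$. By the same bound and Lemma 3(i), any two vertices of $A'$ have at least $5t>t+\alpha$ common neighbours in $A'$. These common neighbours contain an edge avoiding any given set of at most $t$ vertices, so $G[A']$ is linked.

Since $3$ divides $|A'|$, Lemma 2 shows that $A'$ is tileable. The same argument applies to $B'$. Therefore $V(G)\setminus Z$ is tileable, which proves (a) and (b). ∎

**Remark.** Lemmas 1 and 2 alone reprove the theorem of Balogh, Molla and Sharifzadeh [2], with the same explicit constants as above. If $\delta(G)\ge n/2+\omega n$, then any two vertices are close, so $G$ is linked.
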